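# The Wang–Wang instability formula from a dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wang and Y. K. Wang proved that an Einstein metric on the total space of a Riemannian submersion with totally geodesic fibres is unstable if $r\check s<2n\hat s$. We give a short proof of their formula. Scaling the horizontal metric by $e^t$ and the vertical metric by $e^{2t}$ leaves the norm of O'Neill's tensor unchanged. One differentiation of the Ricci endomorphism then gives the result, exactly as for a Riemannian product. The argument is pointwise, and it also determines the whole image of the test tensor under the stability operator.

## 1. The theorem and earlier proofs

Let $\pi:(M^{n+r},g)\to(B^n,\check g)$ be a Riemannian submersion with totally geodesic fibres, where $M$ is connected and $n,r\ge1$. Assume that $\operatorname{Ric}_g=Eg$ for a constant $E$. Write $g=g_H+g_V$, where $g_H=\pi^*\check g$. Let $\check s$ and $\hat s$ be the scalar curvatures of the base and the fibres, viewed as functions on $M$.

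We identify symmetric 2-tensors with endomorphisms using $g$. The stability operator is
$$L=\nabla^*\nabla-2\mathring R,\qquad (\mathring Rk)_{ij}=R_{ipjq}k^{pq},$$
with the sign convention $\mathring Rg=\operatorname{Ric}$. A symmetric 2-tensor is *TT* if it is trace-free and divergence-free. On a closed manifold, $g$ is *unstable* if $\langle Lh,h\rangle_{L^2}<0$ for some TT-tensor $h$.

**Theorem 1** (Wang–Wang [WW, Theorem 1.1]). *The functions $\check s$ and $\hat s$ are constant. The tensor*
$$h=g-\frac{n+r}{n}\,\pi^*\check g=g_V-\frac rn\,g_H$$
*is TT, and at every point*
$$\langle Lh,h\rangle=\frac{2(n+r)}{n^2}\,(r\check s-2n\hat s).\tag{1}$$
*Hence, if $M$ is closed,*
$$\langle Lh,h\rangle_{L^2}=\operatorname{Vol}(M,g)\,\frac{2(n+r)}{n^2}\,(r\check s-2n\hat s),$$
*and $g$ is unstable whenever $r\check s<2n\hat s$.*

### Earlier approaches

Below, $A$ denotes O'Neill's integrability tensor.

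* **Direct computation.** The proof in [WW, §2] rests on three lemmas. They compute the divergence of $g_H$, the norm $|\nabla g_H|^2$, and the contraction $\langle\mathring Rg_H,g_H\rangle$. One then integrates by parts and eliminates $E$ and $|A|^2$.
* **The canonical variation.** The link with the family $g_H+\tau g_V$ of [Be, §9.G] is pointed out in [WW, Remark 2.4] and in the survey [SS, §4.3]. This gives the shortest earlier route I know. One checks that $h$ is TT, normalizes the volume, and differentiates the total scalar curvature twice. One then eliminates $|A|^2$ using criticality and applies the Berger–Koiso second variation formula.
* **Killing tensors.** The tensor $h$ is a trace-free Killing tensor [SS, §4.3], so the Weitzenböck formula of [HMS] reduces $Lh$ to a curvature term. That term must still be evaluated, and $E$ and $|A|^2$ eliminated.

### What is new

The contribution is the proof in §2. We apply $L$ to $k=g_H+2g_V$, whose trace-free part is a multiple of $h$. In the direction $k$, the tensor $A$ contributes nothing, so there is nothing to eliminate. This also explains the factor 2 in the criterion: it is the weight of the vertical directions.

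The proof does not compute $|\nabla h|^2$ or $\mathring Rh$. It uses no second variation formula, volume normalization or integration by parts.

Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 strengthens (1) to a formula for the tensor $Lh$, which I have not seen stated. Section 4 applies the same method to tensors lifted from the base.

The ingredients are classical. The weights $(1,2)$ are those of the dilations of a two-step nilpotent group, and of Tanno's $D$-homothetic deformations [Ta]. Computing the stability operator by differentiating the Ricci tensor in a family of metrics is familiar for homogeneous spaces; see Lauret [La].

## 2. Proof of Theorem 1

Throughout, $X,Y$ are horizontal fields, $U,W$ are vertical fields, and $(X_i)$ is an orthonormal horizontal frame. Let $\rho=g^{-1}\operatorname{Ric}_g$ be the Ricci endomorphism. Write $\operatorname{tr}_H$ and $\operatorname{tr}_V$ for the traces of the horizontal and vertical diagonal blocks of an endomorphism.

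We use two textbook facts. The appendix derives what formula (1) needs from each.

**First variation of Ricci** [Be, 1.174(d)]. Suppose $g_0=g$ is Einstein, and $k=\dot g_0$ is divergence-free with constant trace. Then the Ricci endomorphisms $\rho_t$ of the metrics $g_t$ satisfy
$$2\dot\rho_0=Lk.\tag{2}$$

**O'Neill's formulas** [ON], [Be, 9.24, 9.36]. Put $A_XY=(\nabla_XY)^V=\frac12[X,Y]^V$ and $|A|^2=\sum_{i,j}|A_{X_i}X_j|^2$. Every Riemannian submersion with totally geodesic fibres satisfies
$$\operatorname{tr}_H\rho=\check s-2|A|^2,\qquad \operatorname{tr}_V\rho=\hat s+|A|^2.\tag{3}$$

**Step 1: divergence.** Let $P$ be the vertical projection. Then
$$(\nabla_XP)X=-A_XX=0,\qquad(\nabla_UP)U=(\nabla_UU)^H=0.$$
Summing over an adapted orthonormal frame shows that $g_V$ is divergence-free. So are $g_H=g-g_V$, $h$ and $k=g_H+2g_V$. All of them have constant trace, and $\operatorname{tr}h=0$.

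**Step 2: dilation.** Put
$$g_t=e^tg_H+e^{2t}g_V,\qquad\text{so that}\qquad \dot g_0=k.$$
Then $\pi:(M,g_t)\to(B,e^t\check g)$ is a Riemannian submersion with the same horizontal spaces. Its fibres remain totally geodesic, because the right side of
$$-2g(\nabla_UU,X)=(\mathcal L_Xg)(U,U)=X\big(g(U,U)\big)-2g([X,U],U)\tag{4}$$
is merely multiplied by $e^{2t}$.

The function $|A|^2$ does not depend on $t$. Indeed, $X_i$ is replaced by $e^{-t/2}X_i$, so $[X_i,X_j]^V$ is multiplied by $e^{-t}$, while vertical lengths are multiplied by $e^t$. Thus (3) for $g_t$ reads
$$\operatorname{tr}_H\rho_t=e^{-t}\check s+c_H,\qquad \operatorname{tr}_V\rho_t=e^{-2t}\hat s+c_V,\tag{5}$$
with $c_H,c_V$ independent of $t$. Differentiating at $t=0$ and using (2) gives
$$\langle Lk,g_H\rangle=-2\check s,\qquad\langle Lk,g_V\rangle=-4\hat s.$$

Now $h-\frac{n+r}{n}k=-\frac{n+2r}{n}g$, and $Lg=-2Eg$ is orthogonal to $h$. Therefore
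$$\langle Lh,h\rangle=\frac{n+r}{n}\Big\langle Lk,\;g_V-\frac rn\,g_H\Big\rangle=\frac{n+r}{n}\Big(\frac{2r}{n}\,\check s-4\hat s\Big).$$
This is (1).

**Step 3: constancy.** This is standard and is quoted in [WW], but we include the argument. Clearly $d\check s$ vanishes on vertical vectors. By (4), the local flows of horizontal lifts map fibres isometrically to fibres, so $d\hat s$ vanishes on horizontal vectors. By (3), $\check s+2\hat s=(n+2r)E$ is constant. Hence $d\check s=d\hat s=0$, and integrating (1) completes the proof. ∎

## 3. The whole tensor $Lh$

Let $\check\rho$ be the horizontal lift of the Ricci endomorphism of the base, and $\hat\rho$ the Ricci endomorphism of the fibres. Extend both by zero to $TM$. A superscript $\circ$ denotes the trace-free part.

**Theorem 2.** *In the setting of Theorem 1,*
$$L(g_H+2g_V)=-2(\check\rho+2\hat\rho),\qquad Lh=-\frac{2(n+r)}{n}\,(\check\rho+2\hat\rho)^\circ.$$
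*In particular, $h$ is an eigentensor of $L$ if and only if the base and the fibres are Einstein. If their Einstein constants are $\check E$ and $\hat E$, the eigenvalue is $2(\check E-2\hat E)$.*

*Proof.* We repeat Step 2 without taking traces. By [Be, 9.70], the Ricci tensor of $g_H+\tau g_V$ is given by
$$\begin{aligned}
\operatorname{Ric}^\tau(X,Y)&=g(\check\rho X,Y)-2\tau\sum_i g(A_XX_i,A_YX_i),\\
\operatorname{Ric}^\tau(U,W)&=g(\hat\rho U,W)+\tau^2\sum_{i,j}g(A_{X_i}X_j,U)\,g(A_{X_i}X_j,W),\\
\operatorname{Ric}^\tau(X,U)&=\tau\operatorname{Ric}_g(X,U).
\end{aligned}\tag{6}$$
These formulas hold for any Riemannian submersion with totally geodesic fibres. Here the last line vanishes, because $g$ is Einstein.

For $\tau=e^t$, the metric $g_t=\tau(g_H+\tau g_V)$ has the same Ricci tensor. Raising an index with $g_t$ gives
$$\rho_t=e^{-t}\check\rho+e^{-2t}\hat\rho+C,$$
with $C$ independent of $t$. Now (2) gives the first identity.

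The second follows from $h=\frac{n+r}{n}k-\frac{n+2r}{n}g$, together with $Lg=-2Eg$ and $\operatorname{tr}(\check\rho+2\hat\rho)=(n+2r)E$.

Finally, $(\check\rho+2\hat\rho)^\circ$ is a multiple of $h$ exactly when $\check\rho$ and $\hat\rho$ are scalar on their respective blocks. The scalars are constant by Step 3. In that case
$$(\check\rho+2\hat\rho)^\circ=(2\hat E-\check E)\,\frac{n}{n+r}\,h,$$
which gives the eigenvalue. ∎

For example, the Hopf map $S^3(1)\to S^2(\frac12)$ has $\check E=4$ and $\hat E=0$, so $Lh=8h$.

## 4. Tensors lifted from the base

The other computations in [WW] concern tensors lifted from $B$. They also follow from one differentiation. Let $\check L$ denote the operator $\nabla^*\nabla-2\mathring R$ of $\check g$.

Without the Einstein assumption, (2) reads $2\dot\rho_0=Lk+\rho k-k\rho$; see the appendix. So for any metric, and any divergence-free $k$ of constant trace,
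$$2\operatorname{tr}(k\dot\rho_0)=\langle Lk,k\rangle.\tag{7}$$

**Proposition 3.** *If $\check b$ is TT on $B$, then $b=\pi^*\check b$ is TT on $M$. At a point where $bX_i=\lambda_iX_i$ for all $i$,*
$$\langle Lb,b\rangle=\langle\check L\check b,\check b\rangle+2\sum_{i,j}(\lambda_i+\lambda_j)^2\,|A_{X_i}X_j|^2.\tag{8}$$

*Proof.* Clearly $b$ is trace-free, and $(\nabla_Ub)U=-b(\nabla_UU)=0$. The horizontal part of $\sum_i(\nabla_{X_i}b)X_i$ is the lift of the corresponding sum on $B$, so it vanishes. Its vertical part is $\sum_{i,j}b_{ij}A_{X_i}X_j$, which vanishes because $A$ is skew. Thus $b$ is TT.

For small $t$, the metric $g+tb$ makes $\pi$ a Riemannian submersion over $\check g+t\check b$. Its fibres are totally geodesic by (4), and $A_XY$ is unchanged. Apply the first line of (6), with $\tau=1$, to this submersion and its orthonormal frame $(1+t\lambda_i)^{-1/2}X_i$. This gives
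$$\operatorname{tr}(b\rho_t)=\operatorname{tr}(\check b\check\rho_t)-2\sum_{i,j}\frac{\lambda_i\,|A_{X_i}X_j|^2}{(1+t\lambda_i)(1+t\lambda_j)}.$$
Differentiate at $t=0$, apply (7) on both $M$ and $B$, and symmetrize in $i,j$. ∎

**Product bases.** Let $B$ be a Riemannian product of manifolds $(B_p^{n_p},\check g_p)$ with scalar curvatures $s_p$. Take $\check b=\sum_p a_p\check g_p$ with constants $a_p$ satisfying $\sum_p n_pa_p=0$. This tensor is parallel, and $\mathring R\check g_p=\operatorname{Ric}_{\check g_p}$. Hence (8) becomes
$$\langle Lb,b\rangle=-2\sum_pa_p^2s_p+2\sum_{p,q}(a_p+a_q)^2|A^{pq}|^2,$$
where $A^{pq}$ is the restriction of $A$ to lifts of $TB_p\times TB_q$.

When $A^{pq}=0$ for all $p\ne q$, the right side is $\sum_pa_p^2\,(8|A^{pp}|^2-2s_p)$, which gives [WW, Theorem 1.2]. That vanishing is used in [WW], in the sentence after Lemma 3.2. I keep the mixed terms because a connection over a product can have mixed curvature.

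**Circle bundles.** Consider a principal circle bundle with $g=\pi^*\check g+\theta^2$ and $d\theta=\pi^*\omega$. Then $|A_{X_i}X_j|^2=\frac14\omega_{ij}^2$. Regard $\omega$ as a skew endomorphism, and put $\eta=-\omega^2$ and $w=\operatorname{tr}\eta=|\omega|^2$.

By (6), $w=4E$ and $\check\rho=\frac12\eta+\frac w4I$. Thus $\check b=\eta-\frac wnI$ is twice the trace-free Ricci tensor of $B$. It is TT by the contracted Bianchi identity.

Since $\omega$ commutes with $\check b$, we have $\omega_{ij}=0$ unless $\lambda_i=\lambda_j$. So the last term of (8) is $2\operatorname{tr}(\eta\check b^2)$. For the divergence-free tensor $\check b$, the Weitzenböck formula for $T^*B$-valued 1-forms reads
$$\delta^\nabla d^\nabla\check b=\nabla^*\nabla\check b-\mathring R\check b+\check\rho\,\check b,$$
with all operators taken on $B$. Substituting it in (8) gives
$$\langle Lb,b\rangle=2\langle\delta^\nabla d^\nabla\check b,\check b\rangle-\langle\nabla^*\nabla\check b,\check b\rangle+\operatorname{tr}\Big[\big(\eta-\tfrac w2I\big)\big(\eta-\tfrac wnI\big)^2\Big].$$
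In the first two terms $\check b$ may be replaced by $\eta$, because $\eta$ is divergence-free with constant trace. The last term expands to
$$\operatorname{tr}\eta^3-\Big(\frac12+\frac2n\Big)w|\eta|^2+\Big(\frac1{2n}+\frac1{n^2}\Big)w^3.$$
This is the formula of [WW, Theorem 1.5].

## Appendix. The two textbook inputs

For completeness, here are direct derivations of (2) and (5), the only curvature statements used to prove (1).

**Derivation of (2).** For any curve of metrics with velocity $k$,
$$2\dot\Gamma^l_{ij}=\nabla_ik^l_j+\nabla_jk^l_i-\nabla^lk_{ij},\qquad \dot{\operatorname{Ric}}_{ij}=\nabla_l\dot\Gamma^l_{ij}-\nabla_i\dot\Gamma^l_{lj}.$$
If $\operatorname{tr}k$ is constant, then $\dot\Gamma^l_{lj}=0$. If $k$ is divergence-free, commuting derivatives gives $\nabla_l\nabla_ik^l_j=(\rho k-\mathring Rk)_{ij}$. Hence $2\dot{\operatorname{Ric}}=Lk+\rho k+k\rho$. Since $\dot\rho=\dot{\operatorname{Ric}}-k\rho$, we obtain
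$$2\dot\rho=Lk+\rho k-k\rho.$$
At an Einstein metric this is (2).

**Derivation of (5) without O'Neill's curvature formulas.** For an orthonormal frame $(e_\alpha)$, put $c_{\alpha\beta\gamma}=g([e_\alpha,e_\beta],e_\gamma)$. By Koszul's formula, the sectional curvatures have the form
$$K(e_\alpha,e_\beta)=e_\alpha(c_{\alpha\beta\beta})+e_\beta(c_{\beta\alpha\alpha})+q_{\alpha\beta}(c),\tag{9}$$
where there is no summation and $q_{\alpha\beta}$ is a universal quadratic form.

Fix $x\in M$. Let $(X_i)$ be the horizontal lift of an orthonormal frame that is parallel at $\pi(x)$. Let $(U_a)$ be a vertical orthonormal frame with $(\nabla U_a)^V=0$ at $x$. The brackets $[X_i,U_a]$ and $[U_a,U_b]$ are vertical. Also $(\nabla_{U_a}X_i)^V=0$, since the fibres are totally geodesic. So the only structure functions that can be nonzero at $x$ are $c_{ija}=g([X_i,X_j],U_a)$.

Compare (9) at $x$ with the same formula on the base and on the fibre. Its two derivative terms add up to:

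* the sectional curvature of the base, for a pair $(X_i,X_j)$;
* the sectional curvature of the fibre, for a pair $(U_a,U_b)$;
* zero, for a pair $(X_i,U_a)$, because $c_{aii}\equiv0$ and, by (4), $c_{iaa}\equiv0$.

Summing, $\operatorname{tr}_H\rho-\check s$ and $\operatorname{tr}_V\rho-\hat s$ are universal quadratic forms in the numbers $c_{ija}(x)$. These numbers do not change when $(g,X_i,U_a)$ is replaced by $(g_t,\,e^{-t/2}X_i,\,e^{-t}U_a)$. This proves (5).
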